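\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,slashed,array,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\title[A short proof of Thom's conjecture for evolution equations]
{A short proof of Thom's gradient conjecture for nonlinear evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

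\begin{abstract}
Choi and Hung determined the rate and the direction of convergence for the
parabolic and elliptic evolution equations of L.~Simon, thereby extending Thom's
gradient conjecture to infinite dimensions. We give a short proof of their
theorems which treats the two equations together. A compactness lemma, applied to
the time derivative of a slowly decaying solution, reduces the problem to a finite
dimensional gradient flow with a purely relative error. After a suitable blow-up
of the origin this flow is again gradient-like, and one application of
{\L}ojasiewicz's argument yields both the limiting direction and the exact rate.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a real analytic function on an open subset of Euclidean space. By a
theorem of {\L}ojasiewicz \cite{Loj}, a solution of
\[
\dot x=-\nabla f(x)
\]
that accumulates at a point $x_\infty$ of the domain converges to it. Thom
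conjectured that the secant $(x-x_\infty)/|x-x_\infty|$ converges as well. This was
proved by Kurdyka, Mostowski and Parusi\'nski \cite{KMP}.

Simon \cite{S0} carried {\L}ojasiewicz's theorem over to the equations
\begin{align}
\dot u-\cM u&=N_2(u),\label{eq:par}\\
\ddot u-m\dot u+\cM u&=N_1(u),\qquad m\neq0,\label{eq:ell}
\end{align}
on a closed manifold. Here $-\cM$ is the gradient of an analytic functional, and
$N_1,N_2$ are the error terms described in Section~\ref{sec:pre}. The first
equation models geometric flows near a stationary solution. The second models
minimal submanifolds and harmonic maps near a cone. Once the limit has been moved
to $0$, the following problem remains.

\begin{question}\label{que}
How fast does $\|u(t)\|_{L^2}$ tend to zero, and does $u(t)/\|u(t)\|_{L^2}$
converge?
\end{question}

Solutions with polynomial decay were constructed by Adams and Simon \cite{AS} and,
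for the Yamabe flow, by Carlotto, Chodosh and Rubinstein \cite{CCR}. Schabrun
\cite{Sch} studied the secant for gradient flows in Hilbert spaces.
Question~\ref{que} was answered by Choi and Hung, partly in \cite{CH0} and
completely in \cite{CH}. Their central result is that a solution which does not
decay exponentially satisfies
\[
u(t)=\big(\alpha\ell(\ell-2)t\big)^{-1/(\ell-2)}\big(w+o(1)\big),
\]
where $w$ is a unit vector in the kernel of the linearization of $\cM$, and
$(\ell,\alpha)$ lies in a finite set determined by the functional and $m$.
Exponentially decaying solutions are asymptotic to solutions of the linearized
equation.

In finite dimensions, the theorem of \cite{KMP} has been extended to polynomially
bounded o-minimal structures by Kurdyka and Parusi\'nski \cite{KP}, and recently to
all o-minimal structures by Do, Jentzen and Kuckuck \cite{DJK}. These theorems
concern the secant of a finite dimensional flow, and we do not use them.

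\bigskip

The purpose of this paper is to give a short proof of the theorems of Choi and
Hung, stated below as Theorems~\ref{thm:slow} and~\ref{thm:fast}. The slowly
decaying case rests on two observations.

The first is that one should estimate $\dot u$ as well as $u$. Both solve linear
equations which converge to the linearized equation as $t\to\infty$. A bounded
solution of such an equation either decays exponentially or is dominated by its
component in the kernel (Lemma~\ref{lem:slow}). For $\dot u$, this says that the
speed of the whole solution is controlled by the speed of its neutral mode $y$. It
follows directly that
\[
|\dot y+\nabla g(y)|\le C|y|\,|\nabla g(y)|,
\]
where $g$ is a multiple of the reduced functional. In \cite{CH} the corresponding
estimate is reached by an iteration. It contains an additive error $|y|^N$, whose
removal requires decay bounds coming from the {\L}ojasiewicz--Simon inequality.

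The second observation concerns the finite dimensional flow. Put $\theta=y/|y|$ and
$s=|y|^\eta$, with $\eta>0$ small. For the right exponent $\ell$, the curve
$(s,\theta)$ is gradient-like for the function
\[
E=g(y)/|y|^{\ell}+s^2
\]
and the product metric on the cylinder: the angle between its velocity and
$-\nabla E$ stays away from $\pi/2$. The function $E$ need not extend continuously
to $s=0$, but Kurdyka's form of the gradient inequality \cite{K} does not require
this. Hence $(s,\theta)$ has finite length. The same integral bound turns the
equation for $|y|$ into an ODE that can be integrated. There is no need to
distinguish regions of radial and of spherical motion, as is done in \cite{KMP,CH}.

Much of this builds on earlier ideas. The reduction to a perturbed gradient flow
and the choice of the variable $y$ are those of \cite{CH}. Lemma~\ref{lem:slow} is
in the spirit of Simon's growth estimates, which he also applied to $\dot u$
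\cite{S0}. The exponent $\ell$, the function $E$ and the use of asymptotic critical
values come from \cite{KMP}, and Section~\ref{sec:exponent} is a condensed form of
arguments found there. Blowing up the origin was suggested by Thom; see
\cite[Section~2]{KMP}, where the degeneration of the induced metric is identified as
the obstacle. The proof in \cite{DJK} also transfers the flow to a definable
submanifold of a space of one more dimension. The angle condition is classical; see
\cite{S0,AMA}. For exponentially decaying solutions we use the methods of Agmon and
Nirenberg \cite{AN1,AN2}.

Beyond standard linear theory, we quote only the Lyapunov--Schmidt reduction and
three basic properties of subanalytic sets. No result of \cite{CH} or \cite{KMP} is
assumed.

\bigskip

Section~\ref{sec:pre} contains the setting and the statements, and
Section~\ref{sec:lin} two facts about the linearized equation. Fast decaying
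solutions are treated in Section~\ref{sec:fast}. Sections~\ref{sec:slow}
and~\ref{sec:fin} prove the theorem on slow decay and do not depend on
Section~\ref{sec:fast}. Section~\ref{sec:ex} gives an example, and
Appendix~\ref{sec:tools} collects the tools.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{p{2.5cm}|p{4.9cm}|p{3.9cm}}
 & in \cite{CH} & here\\ \hline\hline
dominance of the neutral mode & first order system and Merle--Zaag lemma, for each
equation & one compactness lemma\\ \hline
reduced equation & iteration, {\L}ojasiewicz--Simon inequality, removal of the
additive error & the same lemma for $\dot u$\\ \hline
direction & case analysis following \cite{KMP} & one gradient inequality\\ \hline
rate & arclength comparison and a dyadic argument & one scalar ODE
\end{tabular}
\medskip
\caption{The two proofs for slowly decaying solutions}
\end{table}

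\section{Preliminary}\label{sec:pre}

We work in the setting of \cite{CH}. Let $\Sigma$ be a closed Riemannian
$n$-manifold with a smooth positive measure $d\mu$, and let $\mathbf V\to\Sigma$ be
a Euclidean vector bundle with a metric connection $\slashed\nabla$. We write
$\|\cdot\|$ for the $L^2(d\mu)$ norm. For a time dependent section,
$\|u\|_{C^k}(t)$ is the supremum over $\Sigma\times\{t\}$ of all space and time
derivatives of order at most $k$. Positive constants $c,C$ may change from line to
line and may depend on the solution.

Consider the functional
\[
\cF(u)=\int_\Sigma F(\omega,u,\slashed\nabla u)\,d\mu .
\]
The integrand $F(\omega,z,p)$ is smooth near the zero section, is analytic in
$(z,p)$ uniformly in $\omega$, and satisfies the Legendre--Hadamard condition
\[
D_p^2F(\omega,0,0)[\eta\otimes\xi,\eta\otimes\xi]\ge c|\eta|^2|\xi|^2 .
\]
Let $\cM$ be the negative $L^2$ gradient of $\cF$, and assume $\cM(0)=0$. The
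linearization $\cL$ of $\cM$ at $0$ is self-adjoint and strongly elliptic. It has an
orthonormal basis of eigensections $\varphi_i$ with eigenvalues
$\lambda_i\to-\infty$, and $\|v\|_{H^k}^2$ is comparable to
$\sum_i(1+|\lambda_i|)^k\langle v,\varphi_i\rangle^2$. We denote by $\Pi$ the
orthogonal projection onto $\ker\cL$, and identify $\ker\cL$ isometrically with
$\R^J$.

Put $D=\slashed\nabla$ in the parabolic case \eqref{eq:par}, and
$D=(\partial_t,\slashed\nabla)$ in the elliptic case \eqref{eq:ell}. The error
terms have the form
\begin{equation}\label{eq:N}
N_2(u)=a_0\cdot\cM u,\qquad
N_1(u)=a_1\cdot D\dot u+(a_2+a_3\cdot D^2u)\cdot\dot u+a_4\cdot\cM u .
\end{equation}
The $a_j$ are smooth functions of $(\omega,u,Du)$, and all of them except $a_3$
vanish at $(\omega,0,0)$. We write both equations as
\begin{equation}\label{eq:main}
\dot u-\kappa\ddot u=\nu\cM u+N(u),
\end{equation}
with $(\kappa,\nu,N)=(0,1,N_2)$ for \eqref{eq:par} and
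$(\kappa,\nu,N)=(m^{-1},m^{-1},-m^{-1}N_1)$ for \eqref{eq:ell}.

Solutions are smooth sections over $\Sigma\times[0,\infty)$. A solution is
\emph{decaying} if $\sup_\Sigma(|u|+|Du|)\to0$ as $t\to\infty$. It then decays
\emph{fast} if $\|u(t)\|=O(e^{-\eps t})$ for some $\eps>0$, and \emph{slowly}
otherwise. By Lemma~\ref{lem:reg}, these notions agree with those of \cite{CH},
which are phrased with the $H^{n+4}$ and $C^1$ norms.

The next statement is the usual consequence of the analytic implicit function
theorem, applied to the equation $(1-\Pi)\cM(x+H)=0$.

\begin{proposition}[Lyapunov--Schmidt reduction {\cite[\S3.12]{S1}}]\label{pro:LS}
There is an analytic map $H$ from a neighborhood of $0$ in $\ker\cL$ to
$C^{2,1/2}(\Sigma;\mathbf V)\cap(\ker\cL)^\perp$, with $H(0)=0$ and $DH(0)=0$, such
that $f(x)=\cF(x+H(x))$ is analytic and
\[
\cM(x+H(x))=-\nabla f(x)\in\ker\cL .
\]
\end{proposition}

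Since $\Pi\cL=0$, we have $\nabla f(x)=O(|x|^2)$. So if the reduced functional $f$
is not constant, its Taylor series is $f(0)+f_p+f_{p+1}+\cdots$ with $p\ge3$ and
$f_p\not\equiv0$. Let $\hat f_p$ be the restriction of $f_p$ to the unit sphere of
$\ker\cL$.

The following two theorems contain Theorems 2.3, 2.4, 2.6 and 2.8 of \cite{CH}.

\begin{theorem}[slow decay]\label{thm:slow}
There is a finite set $\cZ\subset\Q_{\ge3}\times\R_{>0}$, depending only on $\cF$
and $\nu$, with the following property. If $u$ is a slowly decaying solution of
\eqref{eq:par} or \eqref{eq:ell}, then $f$ is not constant, and there are
$(\ell,\alpha)\in\cZ$ and a critical point $w$ of $\hat f_p$ such that
\[
\lim_{t\to\infty}t^{1/(\ell-2)}\|u(t)\|=\big(\alpha\ell(\ell-2)\big)^{-1/(\ell-2)},
\qquad
\lim_{t\to\infty}\frac{u(t)}{\|u(t)\|}=w\ \text{ in }C^\infty(\Sigma;\mathbf V).
\]
Moreover, either $\ell=p$ and $\nu\hat f_p(w)=\alpha$, or $\ell>p$ and
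$\hat f_p(w)=0$. In particular $\nu\hat f_p(w)\ge0$, which is the Adams--Simon
non-negativity condition.
\end{theorem}

\begin{theorem}[fast decay]\label{thm:fast}
Let $u\not\equiv0$ be a fast decaying solution. In the parabolic case,
$e^{-\lambda t}u(t)\to w$ for some $\lambda<0$ and $w\ne0$ with $\cL w=\lambda w$.
In the elliptic case one of the following holds.
\begin{enumerate}
\item $e^{-\gamma t}u(t)\to w\neq0$, where $\cL w=\lambda w$, $\lambda<m^2/4$, and
$\gamma<0$ is one of the numbers $m/2\pm\sqrt{m^2/4-\lambda}$.
\item $m<0$ and $t^{-1}e^{-mt/2}u(t)\to w\neq0$, where $\cL w=(m^2/4)w$.
\item $m<0$, and there are $d_i\in\mathbb C$ and $c_i\in\R$, not all zero, such that
\[
e^{-mt/2}u(t)-\sum_{\lambda_i>m^2/4}\re\big(d_ie^{\mathbf i\beta_it}\big)\varphi_i
-\sum_{\lambda_i=m^2/4}c_i\varphi_i\longrightarrow0,
\]
where $\beta_i=\sqrt{\lambda_i-m^2/4}$. In particular
$0<\limsup_{t\to\infty}e^{-mt/2}\|u(t)\|<\infty$.
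\end{enumerate}
All limits are in $C^\infty(\Sigma;\mathbf V)$.
\end{theorem}

\begin{corollary}[Thom's conjecture for the parabolic equation]
If $u\not\equiv0$ is a decaying solution of \eqref{eq:par}, then $u(t)/\|u(t)\|$
converges smoothly to an eigensection of $\cL$ with non-positive eigenvalue.
\end{corollary}

\section{Linearized equation}\label{sec:lin}

Let $P=\partial_t-\kappa\partial_t^2-\nu\cL$. By \eqref{eq:N} and Taylor's formula,
where $|u|+|Du|$ is small the equation \eqref{eq:main} reads
\begin{equation}\label{eq:quad}
Pu=\sum_{j=0}^2B_j(\omega,u,Du)\cdot D^ju,\qquad B_j(\omega,0,0)=0,
\end{equation}
with $B_j$ smooth. A decaying solution tends to zero with all its derivatives
(Lemma~\ref{lem:reg}). Hence $v=u$ solves, for large $t$, a linear equation
\begin{equation}\label{eq:lin}
Pv=\sum_{j=0}^2A_j\cdot D^jv,\qquad\|A_j\|_{C^k}(t)\to0\ \text{ for all }j,k.
\end{equation}
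Differentiating \eqref{eq:quad} in $t$ shows that $v=\dot u$ also solves an equation
of this form.

On the coefficient of $\varphi_i$, the operator $P$ acts as $P_i(d/dt)$, where
$P_i(\gamma)=\gamma-\kappa\gamma^2-\nu\lambda_i$. We call the roots of the $P_i$
\emph{exponents}. They are the $\lambda_i$ in the parabolic case, and
$\gamma_i^\pm=m/2\pm\sqrt{m^2/4-\lambda_i}$ in the elliptic case. Only finitely many
$P_i$ have a root in a given vertical strip. Since $m\ne0$, the only possible
exponent on the imaginary axis is $0$. It is a root of $P_i$ exactly when
$\lambda_i=0$, and it is then simple.

A \emph{Jacobi field} is a finite sum $\sum\xi_i(t)\varphi_i$ with
$P_i(d/dt)\xi_i=0$. Each $\xi_i$ is a combination of the functions $e^{\gamma t}$
for the roots $\gamma$ of $P_i$, and of $te^{\gamma t}$ if the root is double. The
exponents of a Jacobi field are those which actually occur in it.

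\begin{lemma}[Liouville property]\label{lem:liouville}
Suppose $Pv=0$ on $\Sigma\times\R$ and $\|v(t)\|\le C(e^{at}+e^{bt})$, where
$a\le b$. Then $v$ is a Jacobi field whose exponents satisfy $a\le\re\gamma\le b$.
\end{lemma}

\begin{proof}
Each coefficient $\langle v,\varphi_i\rangle$ solves $P_i(d/dt)\xi=0$ and obeys the
same bound, so only exponents in this strip occur in it. Thus all but finitely many
coefficients vanish.
\end{proof}

\begin{lemma}[expansion]\label{lem:expand}
Let $b'<b<0$, where $b$ is not the real part of an exponent. Suppose that $\|u(t)\|$
is bounded and $\|Pu\|_{C^k}(t)=O(e^{b't})$ for all $k$. Then there is a Jacobi
field $\cJ$, with exponents in $b<\re\gamma\le0$, such that
$\|u-\cJ\|_{C^k}(t)=O(e^{bt})$ for all $k$.
\end{lemma}

\begin{proof}
Let $\chi(t)$ be a cutoff function which vanishes for $t\le1$ and equals $1$ for
$t\ge2$. Then $h=e^{-bt}P(\chi u)$ lies in $H^k(\Sigma\times\R)$ for all $k$. The
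line $\re\gamma=b$ has positive distance from the exponents, so
$|P_i(b+\mathbf i\zeta)|\ge c$ for all $i$ and all $\zeta\in\R$. Divide the Fourier
transform in $t$ of each $\langle h,\varphi_i\rangle$ by $P_i(b+\mathbf i\zeta)$.
This produces a section $v$, again in every $H^k(\Sigma\times\R)$, with
$P(e^{bt}v)=P(\chi u)$. By Sobolev embedding, $v$ and all its derivatives are
bounded. Now apply Lemma~\ref{lem:liouville} to $\cJ=\chi u-e^{bt}v$.
\end{proof}

\section{Fast decaying solutions}\label{sec:fast}

We first exclude superexponential decay by a Carleman estimate.

\begin{proposition}\label{pro:uc}
If a decaying solution satisfies $\|u(t)\|=O(e^{\gamma t})$ for every $\gamma<0$,
then $u\equiv0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:reg}, all derivatives of $u$ decay superexponentially. Put
$[v]=\|v\|$ in the parabolic case and $[v]=\|v\|_{H^1}+\|\dot v\|$ in the elliptic
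case. We have
\[
|Pu|\le C(|u|+|Du|)(|u|+|Du|+|D^2u|).
\]
This follows from \eqref{eq:quad} where $|u|+|Du|$ is small, and from the
boundedness of $Pu$ elsewhere. In the elliptic case it gives
$\|Pu\|\le C\|u\|_{C^2}[u]$. In the parabolic case it gives
$\|Pu\|\le C\|u\|_{H^k}^2\le C\|u\|_{H^{2k}}[u]$ for $k>n/2+2$. In either case,
\begin{equation}\label{eq:small}
\|Pu(t)\|\le Ce^{-t}[u](t)\qquad\text{for all }t\ge0.
\end{equation}

For $K\ge1$ let $\phi=K(t+e^{-t})$, an increasing function on $[0,\infty)$. Let
$\psi$ be $\phi$ or $\phi-t/2$, so that $\psi''=Ke^{-t}$. Let $\xi(t)$ vanish near
$t=0$ and decay superexponentially together with its derivatives. Then for every
$\gamma\in\mathbb C$,
\begin{equation}\label{eq:carl1}
\int_0^\infty e^{2\psi}|\xi'-\gamma\xi|^2\,dt\ge K\int_0^\infty e^{2\psi-t}|\xi|^2\,dt .
\end{equation}
Indeed, after multiplying $\xi$ by $e^{-\mathbf it\operatorname{Im}\gamma}$ we may
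assume that $\gamma$ is real. With $z=e^\psi\xi$, an integration by parts shows that
the left side equals $\int|z'|^2+(\psi'+\gamma)^2|z|^2+\psi''|z|^2$.

In the elliptic case $-mP_i(\gamma)=(\gamma-\gamma_i^+)(\gamma-\gamma_i^-)$, and
using \eqref{eq:carl1} twice gives, for both signs,
\[
m^2\!\int e^{2\phi}|P_i(d/dt)\xi|^2\ge K\!\int e^{2\phi-t}|\xi'-\gamma_i^\pm\xi|^2
\ge K^2\!\int e^{2\phi-2t}|\xi|^2 .
\]
The two functions $\xi'-\gamma_i^\pm\xi$ have sum $2\xi'-m\xi$, and their difference
has modulus $|m^2-4\lambda_i|^{1/2}|\xi|$. So $\xi'$ and $|\lambda_i|^{1/2}\xi$ are
controlled too. In the parabolic case we use \eqref{eq:carl1} once.

Fix $t_0>0$ and a cutoff $\chi$ which vanishes near $0$ and equals $1$ on
$[t_0,\infty)$. Summing over the coefficients of $\chi u$, we obtain in both cases
\[
K\int_0^\infty e^{2\phi-2t}[\chi u]^2\,dt\le C\int_0^\infty e^{2\phi}\|P(\chi u)\|^2\,dt
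\le Ce^{2\phi(t_0)}+C\int_{t_0}^\infty e^{2\phi-2t}[u]^2\,dt ,
\]
where we used \eqref{eq:small}, and $C$ is independent of $K$. Since $\phi$ is
increasing, $(K-C)\int_{t_0}^\infty e^{-2t}[u]^2\,dt\le C$ for $K>C$. Letting
$K\to\infty$ gives $u=0$ for $t\ge t_0$, and $t_0>0$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
By Proposition~\ref{pro:uc}, $\gamma_*=\inf\{\gamma:\|u(t)\|=O(e^{\gamma t})\}$ is a
finite negative number. Choose $2\gamma_*<b'<b<\gamma_*$ so that $b$ is not the real
part of an exponent. By Lemma~\ref{lem:reg} and \eqref{eq:quad},
$\|Pu\|_{C^k}(t)=O(e^{b't})$ for all $k$. Lemma~\ref{lem:expand} gives
$u=\cJ+O(e^{bt})$ in every $C^k$. By the definition of $\gamma_*$, the Jacobi field
$\cJ$ is non-zero, and the largest real part of its exponents is $\gamma_*$.

In the parabolic case, and in the elliptic case when $\gamma_*\ne m/2$, the only
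exponent with this real part is $\gamma_*$ itself. It is a simple root and determines
the eigenvalue $\lambda$. Hence $e^{-\gamma_*t}u(t)$ converges to a non-zero
eigensection. This is the parabolic statement, or alternative (1).

If $\gamma_*=m/2$, then $m<0$ and
\[
e^{-mt/2}u(t)=tw+\sum_{\lambda_i>m^2/4}\re\big(d_ie^{\mathbf i\beta_it}\big)\varphi_i
+\sum_{\lambda_i=m^2/4}c_i\varphi_i+o(1),
\]
where $\cL w=(m^2/4)w$, and $w$, $d_i$, $c_i$ are not all zero. This is alternative
(2) if $w\neq0$, and alternative (3) if $w=0$.
\end{proof}

\section{Slowly decaying solutions}\label{sec:slow}

The goal of this section is the following reduction.

\begin{proposition}\label{pro:red}
Let $u$ be a slowly decaying solution. Put $y=\Pi(u-\kappa\dot u)$ and
$g=\nu(f-f(0))$. Then $u(t)-y(t)=o(\|u(t)\|)$ in $C^k(\Sigma;\mathbf V)$ for every
$k$. For large $t$, both $y$ and $\nabla g(y)$ are non-zero, and
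\[
|\dot y+\nabla g(y)|\le C|y|\,|\nabla g(y)| .
\]
\end{proposition}

\subsection{Dominance of the neutral mode}

\begin{lemma}\label{lem:slow}
Let $v$ solve \eqref{eq:lin} on $\Sigma\times[T,\infty)$. Suppose that
$V(t)=\|v(t)\|$ is bounded, and that $e^{\eps t}V(t)$ is unbounded for every
$\eps>0$. Then $V(t)>0$ for large $t$, and for every $k$,
\begin{equation}\label{eq:dom}
\|v-\Pi v\|_{C^k}(t)+\|\dot v\|_{C^k}(t)=o(V(t)),\qquad\|v\|_{C^k}(t)=O(V(t)).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\eps>0$ such that no non-zero exponent has $|\re\gamma|\le\eps$. Call a time
$t\ge T$ \emph{good} if
\[
V(t')\le V(t)e^{\eps|t'-t|}\qquad\text{for all }t'\ge T .
\]
At a good time $V>0$, because $v\not\equiv0$.

Let $t_j\to\infty$ be good times, and put $v_j(t)=v(t_j+t)/V(t_j)$. Then
$\|v_j(t)\|\le e^{\eps|t|}$. By Lemma~\ref{lem:reg}, a subsequence converges
smoothly on compact subsets of $\Sigma\times\R$ to a solution of $Pv_\infty=0$ with
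the same bound. By Lemma~\ref{lem:liouville}, $v_\infty$ is a time independent
element of $\ker\cL$. This proves \eqref{eq:dom} as $t\to\infty$ through good times.
In particular, $|\dot V|\le\|\dot v\|<\eps V$ at all large good times.

It remains to see that every large $t$ is good. Since $V$ is bounded, the function
$t'\mapsto V(t')e^{-\eps|t'-t|}$ attains its maximum over $[T,\infty)$ at some
$t^*$. The triangle inequality shows that $t^*$ is good. The maximum is at least
$e^{-\eps t}\sup_{T\le t'\le t}e^{\eps t'}V(t')$, and this supremum tends to
infinity with $t$. Times $t'$ in a fixed bounded interval give only
$O(e^{-\eps t})$. Hence $t^*\to\infty$ as $t\to\infty$. If $t$ is large and
$t^*\ne t$, differentiating at the maximum gives $\dot V(t^*)=\pm\eps V(t^*)$, which
we have just excluded. So $t=t^*$ is good.
\end{proof}

\subsection{The reduced equation}

\begin{proof}[Proof of Proposition~\ref{pro:red}]
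Lemma~\ref{lem:slow} applies to $u$. It also applies to $\dot u$: if $\dot u$
decayed exponentially, so would $u(t)=-\int_t^\infty\dot u$. The two applications
give $u-y=o(\|u\|)$ and $\dot u-\dot y=o(\|\dot u\|)$ in every
$C^k(\Sigma;\mathbf V)$. Thus for large $t$ we have $y\neq0$, $\dot y\neq0$ and
\[
\|u\|_{C^2}\le C|y|,\qquad\|\dot u\|_{C^1}\le C|\dot y| .
\]
By \eqref{eq:N}, $\|N(u)\|\le C|y|\,(|\dot y|+\|\cM u\|)$. By \eqref{eq:main},
$\|\cM u\|\le C|\dot y|+C\|N(u)\|$. Since $y\to0$, it follows that
\begin{equation}\label{eq:MN}
\|\cM u\|\le C|\dot y|,\qquad\|N(u)\|\le C|y|\,|\dot y| .
\end{equation}

Let $U=y+H(y)$ and $\zeta=u-U$. The operator $\cM-\cL$ is a smooth function of the
$2$-jet which vanishes to second order at zero, and $u$ and $U$ are $O(|y|)$ in
$C^2(\Sigma;\mathbf V)$. So Proposition~\ref{pro:LS} and the mean value theorem give
\begin{equation}\label{eq:taylor}
\cM u+\nabla f(y)=\cM u-\cM U=\cL\zeta+\cR,\qquad\|\cR\|\le C|y|\,\|\zeta\|_{H^2}.
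\end{equation}
Applying $1-\Pi$ yields $\cL\zeta=(1-\Pi)(\cM u-\cR)$. Also
$\Pi\zeta=\kappa\Pi\dot u$. The elliptic estimate for $\cL$ now gives
\[
\|\zeta\|_{H^2}\le C\big(\|\cL\zeta\|+\|\Pi\zeta\|\big)
\le C|\dot y|+C|y|\,\|\zeta\|_{H^2}.
\]
Hence $\|\zeta\|_{H^2}\le C|\dot y|$ and $\|\cR\|\le C|y|\,|\dot y|$. Finally, apply
$\Pi$ to \eqref{eq:main} and \eqref{eq:taylor}, and use \eqref{eq:MN}:
\[
\dot y=\nu\Pi\cM u+\Pi N(u)=-\nabla g(y)+O(|y|\,|\dot y|).
\]
For large $t$ this implies $0<|\dot y|\le2|\nabla g(y)|$, and the proposition
follows.
\end{proof}

\section{Perturbed gradient flow in finite dimension}\label{sec:fin}

Let $g=g_p+g_{p+1}+\cdots$ be analytic near $0\in\R^J$, where $p\ge2$ and
$g_p\not\equiv0$. Let $\hat g_p$ be the restriction of $g_p$ to $\mathbb S^{J-1}$.

\begin{theorem}\label{thm:fin}
There is a finite set $\cZ(g)\subset\Q_{\ge p}\times\R_{>0}$ with the following
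property. Let $y:[T,\infty)\to\R^J\setminus\{0\}$ be a $C^1$ curve which tends to $0$
and satisfies, for some $C,\rho>0$,
\begin{equation}\label{eq:pert}
|\dot y+\nabla g(y)|\le C|y|^\rho|\nabla g(y)| .
\end{equation}
Then there is $(\ell,\alpha)\in\cZ(g)$ for which the following hold.
\begin{enumerate}
\item The secant $y/|y|$ has finite length. Its limit $\theta_*$ is a critical point
of $\hat g_p$, with critical value $\alpha$ if $\ell=p$, and $0$ if $\ell>p$.
\item If $\ell>2$, then $t^{-1}|y|^{2-\ell}\to\alpha\ell(\ell-2)$. If $\ell=2$, then
$t^{-1}\log|y|\to-2\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
If $f$ is constant, Proposition~\ref{pro:red} shows that there are no slowly
decaying solutions. Otherwise let $g=\nu(f-f(0))$ and $\cZ=\cZ(g)$, and note that
$p\ge3$. By Proposition~\ref{pro:red}, Theorem~\ref{thm:fin} applies to $y$ with
$\rho=1$. Moreover $\|u\|/|y|\to1$, and $u/\|u\|-y/|y|\to0$ in
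$C^\infty(\Sigma;\mathbf V)$. The theorem follows with $w=\theta_*$.
\end{proof}

We turn to the proof of Theorem~\ref{thm:fin}. Definable sets and arcs are recalled
in Appendix~\ref{sec:tools}. We restrict $g$ to a small ball, on which it is
definable and satisfies
\begin{equation}\label{eq:loj}
|\nabla g|\ge|g|^{1-\sigma}
\end{equation}
for some $\sigma\in(0,\frac12)$ (Lemma~\ref{lem:KL}). In polar coordinates
$x=r\theta$, we write $h_r$ for the radial derivative of a function $h$, and
$\nabla_\theta h=r\nabla h-rh_r\theta$ for its gradient on the unit sphere.

By (D3), an arc tending to the origin in the punctured ball can be parametrized as
$r\mapsto r\theta(r)$, and then $r\,d\theta/dr\to0$. So along such an arc, every
$C^1$ function $h$ satisfies
\begin{equation}\label{eq:arc}
r\frac{dh}{dr}=rh_r+o(|\nabla_\theta h|).
\end{equation}

\subsection{Choice of the exponent}\label{sec:exponent}

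Let $K=4/\sigma$, and let $W$ be the set of points of the ball where $g>0$ and
$r|\nabla g|\le Kg$. The function $q=rg_r/g$ is bounded on $W$. Let $L$ be the set
of its limit values as $x\to0$ in $W$. For $\ell\in L$, let
$A_\ell\subset[0,\infty]$ be the set of limit values of $g/r^\ell$ along sequences in
$W$ with $x\to0$ and $q\to\ell$.

\begin{lemma}[cf.\ {\cite[Proposition 4.2]{KMP}}]\label{lem:L}
$L$ is a finite subset of $\Q_{\ge p}$, and each $A_\ell$ is a compact subset of
$(0,\infty)$.
\end{lemma}

\begin{proof}
Along an arc in $W$ tending to $0$, (D3) gives $g\sim cr^{\ell}$ with $c>0$ and
$\ell\in\Q$, and $r\,dg/dr\sim\ell g$. Here $\ell\ge p$, since $g=O(r^p)$. As
$|\nabla_\theta g|\le Kg$, \eqref{eq:arc} shows that $q\to\ell$ along the arc. By
curve selection, every element of $L$ arises in this way. Thus $L$ is a definable
subset of $\Q_{\ge p}$, hence finite.

For $\ell\in L$ the function $g/r^\ell$ is definable. By curve selection again, every
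element of $A_\ell$ is its limit along an arc on which $q\to\ell$, and so is one of
the numbers $c$ above. Therefore the closed set $A_\ell\subset[0,\infty]$ contains
neither $0$ nor $\infty$.
\end{proof}

\begin{lemma}\label{lem:visit}
The curve $y$ meets $W$ at arbitrarily large times.
\end{lemma}

\begin{proof}
For large $t$, \eqref{eq:pert} gives
\[
-\frac{d}{dt}g(y)\ge\frac12|\nabla g|\,|\dot y|\ge\frac14|\dot y|^2 .
\]
Since $y$ is not eventually constant and $g(y)\to0$, it follows that $g(y)>0$. By
\eqref{eq:loj}, $-\frac{d}{dt}g^\sigma\ge\frac\sigma2|\dot y|$, and integrating to
infinity gives $r\le Cg^\sigma$. If $y\notin W$ for all large $t$, then
\[
-\frac{d}{dt}\log g\ge\frac K2\,\frac{|\dot y|}{r}\ge-\frac K2\,\frac d{dt}\log r ,
\]
so $g\le Cr^{K/2}$. Together these give $r\le Cr^2$, which contradicts $r\to0$.
\end{proof}

\subsection{Convergence of the secant}

Fix $\ell\in L$ and $0<a<b<\infty$ with $A_\ell\subset(a,b)$. Put
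\[
G=g/r^\ell,\qquad\Omega=\{0<r<r_0,\ a<G<b\},
\]
where $r_0<1$ is small and will be decreased as needed. Along an arc in $\Omega$
tending to $0$, the function $G$ is bounded, so $r\,dG/dr\to0$. By \eqref{eq:arc},
$rG_r=o(1+|\nabla_\theta G|)$ along the arc. Lemma~\ref{lem:arc} therefore gives
$\delta>0$ such that
\begin{equation}\label{eq:euler}
|rG_r|\le r^\delta(1+|\nabla_\theta G|)\qquad\text{on }\Omega .
\end{equation}

Choose a rational $\eta>0$ with $3\eta\le\min\{\delta,\rho\}$, and define
\[
s=r^\eta,\qquad E=G+s^2,\qquad\Lambda=s+|\nabla_\theta G| .
\]
Through the coordinates $(s,\theta)$ we regard $\Omega$ as an open definable subset
of the cylinder $(0,1)\times\mathbb S^{J-1}\subset\R^{J+1}$. We write $\nabla E$ for
the gradient of $E$ in the product metric. Along the curve $y$ we introduce a new
time by $d\tau=r^{\ell-2}dt$, and denote $d/d\tau$ by a prime.

\begin{lemma}[the blown-up flow is gradient-like]\label{lem:angle}
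On $\Omega$ we have $|\nabla E|\le C\Lambda$. Whenever $y\in\Omega$,
\[
E'\le-c\Lambda^2,\qquad|\theta'|\le C\Lambda,\qquad|(\log r)'+\ell G|\le C\Lambda .
\]
\end{lemma}

\begin{proof}
Both $r^\delta(1+|\nabla_\theta G|)$ and $r^\rho(1+|\nabla_\theta G|)$ are at most
$s^2\Lambda$. So \eqref{eq:euler} gives
\[
\partial_sE=2s+\frac{rG_r}{\eta s}=2s+O(s\Lambda),\qquad
\nabla_\theta E=\nabla_\theta G ,
\]
which proves the first assertion. Next,
$r^{1-\ell}\nabla g=(\ell G+rG_r)\theta+\nabla_\theta G$, and this vector is
$O(1+|\nabla_\theta G|)$. Hence \eqref{eq:pert} becomes
\[
(\log r)'\,\theta+\theta'=r^{1-\ell}\dot y=-\ell G\,\theta-\nabla_\theta G+O(s^2\Lambda).
\]
The radial and tangential components give the last two assertions. They also give
$s'=-\eta\ell Gs+O(s^3\Lambda)$, and therefore
\[
E'=s'\,\partial_sE+\langle\theta',\nabla_\theta G\rangle
=-2\eta\ell G\,s^2-|\nabla_\theta G|^2+O(s\Lambda^2).
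\]
Since $G>a$ and $s$ is small, this is at most $-c\Lambda^2$.
\end{proof}

Let $\cZ(g)$ be the set of pairs $(\ell,\alpha)$, with $\ell\in L$ and
$\alpha\in A_\ell$, such that $G\to\alpha$ and $\nabla_\theta G\to0$ along some
sequence $x\to0$. This set depends only on $g$. Along such a sequence $E\to\alpha$
and $|\nabla E|\le C\Lambda\to0$, so $\alpha$ is an asymptotic critical value of
$E$ on $\Omega$. By Lemmas~\ref{lem:KL} and~\ref{lem:L}, $\cZ(g)$ is finite.

\begin{proof}[Proof of Theorem~\ref{thm:fin} (1)]
By Lemmas~\ref{lem:L} and~\ref{lem:visit}, there are $\ell\in L$,
$\alpha\in A_\ell$ and times $t_j\to\infty$ such that $G(y(t_j))\to\alpha$. We use
the notation above for this $\ell$.

Choose $\eps>0$ with $[\alpha-\eps,\alpha+\eps]\subset(a,b)$. At large times,
$|E-\alpha|\le\eps$ implies $y\in\Omega$, and hence $E'<0$. Thus $E$ cannot cross any
level in this interval upwards. Since $E\to\alpha$ along the times $t_j$, it follows
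that $E\to\alpha$ as $t\to\infty$. Consequently, for all large $t$, the curve lies in
$\Omega$ and $E$ decreases strictly to $\alpha$. Also $G\to\alpha$.

Lemma~\ref{lem:KL}, applied to $E-\alpha$ on $\Omega$, gives $\sigma_1>0$ with
$(E-\alpha)^{1-\sigma_1}\le|\nabla E|\le C\Lambda$ at large times. By
Lemma~\ref{lem:angle},
\[
-\big((E-\alpha)^{\sigma_1}\big)'=\frac{-\sigma_1E'}{(E-\alpha)^{1-\sigma_1}}\ge c\Lambda ,
\]
and so
\begin{equation}\label{eq:int}
\int\Lambda\,d\tau<\infty .
\end{equation}
Since $|\theta'|\le C\Lambda$, the secant has finite length and converges to some
$\theta_*$.

We have $\log r\to-\infty$ and $|(\log r)'|\le C(1+\Lambda)$, so \eqref{eq:int}
forces $\tau\to\infty$. By \eqref{eq:int} again, $\Lambda\to0$ along a sequence of
times tending to infinity. Hence $(\ell,\alpha)\in\cZ(g)$. Finally,
\[
r^{\ell-p}G=\hat g_p(\theta)+O(r),\qquad
r^{\ell-p}\nabla_\theta G=\nabla\hat g_p(\theta)+O(r).
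\]
Passing to the limit along that sequence shows that $\theta_*$ is a critical point
of $\hat g_p$ with the stated critical value.
\end{proof}

\subsection{Rate of convergence}

\begin{proof}[Proof of Theorem~\ref{thm:fin} (2)]
By Lemma~\ref{lem:angle} and \eqref{eq:int}, the function $k=(\log r)'+\ell G$ is
integrable in $\tau$. Put $R=r\exp\int_\tau^\infty k$. Then $R/r\to1$ and
$(\log R)'=-\ell G$. In the original time this reads
\[
\frac{d}{dt}\log R=-\ell G\,r^{\ell-2}=-\big(\alpha\ell+o(1)\big)R^{\ell-2}.
\]
Thus $\frac{d}{dt}R^{2-\ell}\to\alpha\ell(\ell-2)$ if $\ell>2$, and
$\frac d{dt}\log R\to-2\alpha$ if $\ell=2$. Integrating in $t$ completes the proof.
\end{proof}

\begin{remark}
In \cite[Theorem 7.1]{CH} the right side of \eqref{eq:pert} has an extra term
$C_N|y|^N$, for every $N$, and it is assumed that $c/t\le|y|\le Ct^{-\eps}$. We do
not need this version, but it follows from Theorem~\ref{thm:fin}. Take $M$ with
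$M\sigma>1$ and $M(1-2\sigma)\ge1$. Following \cite{CH}, put $h=g(y)+t^{-M}$, and let
$\Lambda_0=|\nabla g(y)|+t^{-(M+1)/2}$. Then $\dot y+\nabla g(y)=o(\Lambda_0)$, so
$\dot h\le-c\Lambda_0^2$ and $|\dot y|\le2\Lambda_0$ for large $t$. Hence $h>0$, and
$h^{1-\sigma}\le\Lambda_0$ by \eqref{eq:loj}. Integrating
$-\frac d{dt}h^\sigma\ge c|\dot y|$ gives $|y|\le Ch^\sigma$. Since
$t^{-M\sigma}=o(|y|)$, we get $|y|\le C|g(y)|^\sigma$, and so
$|\nabla g(y)|\ge c|y|^{(1-\sigma)/\sigma}$. For large $N$ the extra term is
therefore absorbed, and \eqref{eq:pert} holds. The bound $|y|\ge c/t$ and
Theorem~\ref{thm:fin} (2) then give $\ell\ge3$.
\end{remark}

\section{An example}\label{sec:ex}

Geometric applications of the theorems are described in \cite[Section 8]{CH}. Here we
use a potential from \cite{CH0} to show why the gradient inequality is needed on a
non-compact set.

Let $g=x_1^4+x_2^8$, so that $p=4$. A gradient trajectory with $x_2\ne0$ has
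$x_1=O(t^{-1/2})$ and $|x_2|\sim(48t)^{-1/6}$. Thus $(\ell,\alpha)=(8,1)$ and
$\theta_*=(0,\pm1)$, a zero of $\hat g_4$. The function
$G=r^{-4}\theta_1^4+\theta_2^8$ has every number in $[1,\infty)$ as a limit value at
$(s,\theta)=(0,\theta_*)$. So $E$ has no continuous extension to the endpoint of the
blown-up trajectory, and the inequality for analytic functions does not apply there.
Lemma~\ref{lem:KL} does.

\appendix
\section{Tools}\label{sec:tools}

A set or a map is \emph{definable} if it is globally subanalytic. We use the
following standard facts; see \cite{vdD,DM}.
\begin{enumerate}
\item[(D1)] Semialgebraic sets are definable, and so is the restriction of an
analytic function to a compact ball in its domain. Definability is preserved by first
order constructions, such as composition, differentiation, suprema and closure. A
definable subset of $\R$ is a finite union of points and intervals.
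\item[(D2)] If $X_\eps$, $0<\eps<\eps_0$, is a definable family of non-empty sets,
there is a definable map $\eps\mapsto x(\eps)\in X_\eps$. We call a definable map on
$(0,\eps_0)$ an \emph{arc}, and take limits along it as $\eps\to0$. In particular,
every point in the closure of a definable set is the limit of an arc in that set
(curve selection).
\item[(D3)] A definable function $h$ on $(0,\eps_0)$ is given near $0$ by a
convergent Puiseux series $\sum_{j\ge j_0}c_j\eps^{j/k}$. So either $h$ vanishes near
$0$, or $h\sim c\eps^q$ and $\eps h'/h\to q$ with $c\ne0$ and $q\in\Q$. If $h$ is
bounded, then $\eps h'\to0$.
\end{enumerate}

\begin{lemma}[testing on arcs]\label{lem:arc}
Let $\phi:X\to(0,\infty)$ and $\psi:X\to[0,\infty]$ be definable. Suppose that
$\psi\to0$ along every arc in $X$ with $\phi(x(\eps))=\eps$. Then there is $\delta>0$
such that $\psi\le\phi^\delta$ wherever $\phi$ is sufficiently small.
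\end{lemma}

\begin{proof}
Let $\Psi(\eps)$ be the supremum of $\min\{\psi,1\}$ over $\{\phi=\eps\}$, with
$\sup\emptyset=0$. If $\Psi$ vanishes near $0$, we are done. Otherwise $\Psi>0$ near
$0$, and (D2) gives an arc with $\phi(x(\eps))=\eps$ and
$\psi(x(\eps))\ge\Psi(\eps)/2$. Hence $\Psi\to0$, and $\Psi(\eps)\le\eps^\delta$ near
$0$ by (D3).
\end{proof}

The next lemma is the subanalytic case of Kurdyka's inequality \cite{K}. It makes no
assumption on $h$ at the boundary of $X$.

\begin{lemma}[gradient inequality]\label{lem:KL}
Let $h$ be a definable $C^1$ function on a bounded definable $C^1$ submanifold $X$ of
Euclidean space. There is $\sigma\in(0,\frac12)$ such that
$|\nabla h|\ge|h|^{1-\sigma}$ wherever $|h|$ is sufficiently small.

Consequently, the asymptotic critical values of $h$, that is, the limits of $h$ along
sequences with $\nabla h\to0$, have no accumulation point in $\R$.
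\end{lemma}

\begin{proof}
Along an arc with $|h(x(\eps))|=\eps$, differentiation gives
$1\le|\nabla h|\,|x'|$. Thus $|h|/|\nabla h|\le\eps|x'(\eps)|$, which tends to $0$ by
(D3) because $X$ is bounded. Apply Lemma~\ref{lem:arc} on $\{h\ne0\}$ with $\phi=|h|$
and $\psi=|h|/|\nabla h|$, and decrease the exponent if necessary.

For any $\alpha\in\R$, the inequality for $h-\alpha$ shows that a punctured
neighborhood of $\alpha$ contains no asymptotic critical value.
\end{proof}

We finish with the regularity statement; compare \cite[(1.13) and Section 4]{S0}.

\begin{lemma}[regularity]\label{lem:reg}
A decaying solution of \eqref{eq:main} satisfies $\|u\|_{C^k}(t)\to0$ for all $k$. A
smooth solution of \eqref{eq:lin} satisfies, for every $k$ and all large $t$,
\[
\|v\|_{C^k}(t)\le C_k\sup_{|t'-t|\le1}\|v(t')\| .
\]
\end{lemma}

\begin{proof}
By the Legendre--Hadamard condition, $P$ and its small perturbations are strongly
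parabolic, respectively strongly elliptic, systems. So the interior $L^q$ and
Schauder estimates of \cite{Sol,ADN} apply on the slabs $\Sigma\times[t-1,t+1]$. The
second assertion is the interior Schauder estimate.

For the first, the coefficients $B_j$ in \eqref{eq:quad} tend to zero uniformly, so
the right side can be absorbed in the $L^q$ estimate for $P$. Taking $q$ large shows
that $(u,Du)\to0$ in a H\"older norm on the slabs. The coefficients $B_j$ then tend
to zero in that norm, and repeated use of the Schauder estimates gives the claim.
\end{proof}

\end{document}
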